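# Soliton-like behavior in two-pulse collisions in linear physical systems with strong nonlinear loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** In linear systems with weak nonlinear loss, perturbation theory predicts that a fast two-pulse collision produces an amplitude shift of the same form as a collision between solitons. We prove this law and show that it does not require weak nonlinear loss. For waveguides with cubic loss, we bound the error in the entire field, including its shape and phase. The bound depends on the loss coefficient only through a power of its logarithm, and this dependence cannot be removed altogether. For diffusion-advection systems with quadratic loss, we prove the law in every spatial dimension. For compactly supported pulses, the normalized error bound is independent of the loss coefficient, the amplitudes, and the shapes. In both systems, intra-pulse loss weakens the pulses enough to make the collision weak, even when the individual pulses evolve in a strongly nonlinear way. The amplitude shift therefore saturates at strong loss, and we describe the saturation explicitly.

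## I. INTRODUCTION

A collision between solitons can be described by changes in a few parameters, because the solitons keep their shapes [1]. The description remains useful under weak dissipation. For example, a fast collision in a waveguide with weak cubic loss reduces each soliton's amplitude by a fraction proportional to the energy of the other soliton [2].

Peleg, Nguyen, and Huynh found that spreading pulses of linear systems obey the same rule [3]. Their results for waveguides with cubic loss and for diffusion-advection systems with quadratic loss can be written as

$$
\frac{\Delta A_1^{(c)}}{A_1}=-\frac{2\epsilon_3E_2}{|d_1|},\qquad 
\frac{\Delta A_1^{(c)}}{A_1}=-\frac{2\epsilon_2M_2}{|v_d|}. \tag{1}
$$

Here $\epsilon_3$ and $\epsilon_2$ are the nonlinear loss coefficients, $d_1$ and $v_d$ are the velocity parameters, and $E_2$ and $M_2$ are the energy and mass of pulse 2 on arrival at the collision. The calculation was later extended to more general shapes [4], to higher-order loss [5], to optical beams [6, 7], and to diffusion in two dimensions [8]. These works use formal leading-order expansions, checked by simulations. They assume weak loss, approximate each pulse by a multiple of a solution of the linear equation, and do not bound the error.

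One might expect Eq. (1) to fail at strong loss. The pulses are then severely distorted before they meet. Moreover, in the exactly solvable models that retain only transport and inter-pulse interaction, the outcome is a nonlinear function of the interaction strength [9].

We show that Eq. (1) nevertheless survives in the full models of Ref. [3], provided that $E_2$ and $M_2$ are taken from the nonlinear single-pulse evolution. In the waveguide, $\epsilon_3$ may grow as a stretched exponential of the separation and velocity (Theorem 1). In the diffusion-advection system, there is no restriction on $\epsilon_2$ for compactly supported pulses (Theorem 2). The latter result holds in every dimension, and it also removes the requirement that the initial width times the velocity be large. The mechanism is self-limiting by nonlinear absorption, an effect familiar in optics [10].

Our proofs use the leading-order collision correction of Ref. [3], built here from nonlinear single-pulse solutions, as a trial function. We control its error by a contraction property, a standard tool for damped equations [11]. The single-pulse estimates draw on dissipative energy identities [12], approximation by the dispersionless solution [13], and Keller–Osserman barriers [14]. The main additional ingredients are localization estimates relative to the *surviving* energy or mass, which may be a tiny fraction of the initial value. For diffusion, these follow from a pointwise gradient inequality in the spirit of Li and Yau [15].

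Section II treats waveguides, and Section III treats diffusion-advection systems. Section IV summarizes the results and their limitations. The single-pulse estimates are proved in Appendices A and B.

## II. COLLISIONS IN LINEAR WAVEGUIDES

### A. Propagation model

We study the model of Ref. [3]:

$$
\begin{aligned}
\partial_z\psi_1&=i\partial_t^2\psi_1-\epsilon_1\psi_1-\epsilon_3(|\psi_1|^2+2|\psi_2|^2)\psi_1,\\
\partial_z\psi_2+d\,\partial_t\psi_2&=i\partial_t^2\psi_2-\epsilon_1\psi_2-\epsilon_3(|\psi_2|^2+2|\psi_1|^2)\psi_2 .
\end{aligned}\tag{2}
$$

Complex conjugation and reflection in $t$ reduce both signs of the dispersion and of $d_1$ to this form, with $d=|d_1|$. The initial fields are $\psi_1=f_1(t)$ and $\psi_2=f_2(t+L)$, where $L>0$. The pulse centers $t_1=0$ and $t_2=dz-L$ meet at $z_c=L/d$.

The profiles are fixed nonzero $C^4$ functions that satisfy, for some $B\ge1$,

$$
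|f_j|\le Be^{-|t|/B},\qquad |f_j^{(m)}|\le B(1+|t|)^B|f_j|\quad(1\le m\le4). \tag{3}
$$

Examples are Gaussian and hyperbolic secant pulses, with or without a linear chirp. Multiplying both profiles by $\lambda$ is equivalent to multiplying $\epsilon_3$ by $\lambda^2$, so large $\epsilon_3$ also describes high launch power.

### B. Calculation of the amplitude shift and its error

Let $\psi_{j0}$ be the solution in the absence of the other pulse. Writing $\|\cdot\|$ for the $L^2$ norm and $j'=3-j$, the fractional amplitude reduction predicted by Eq. (1) is

$$
\delta_j=\frac{2\epsilon_3}{d}\,\|\psi_{j'0}(z_c)\|^2 .
$$

Let $\hat\psi_j$ equal $\psi_{j0}$ for $z<z_c$, jump to $(1-\delta_j)\psi_{j0}$ at $z_c$, and obey the single-pulse equation afterward. For a final distance $z_f\ge2z_c$, define

$$
\sigma=\frac1L+\frac1d,\qquad 
\theta(z)=\frac{\sigma}{\sigma+|z/z_c-1|},\qquad 
\Lambda=\ln(e+\epsilon_3+L+z_f).
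$$

The condition $\sigma\ll1$ says that the pulses start far apart and collide fast. Outside the interval $I=[z_c/2,3z_c/2]$ we have $\theta\le2\sigma$.

**Theorem 1.** *There are constants $C$ and $k$, depending only on the profiles, with the following property. Let $\epsilon_3>0$, $0\le\epsilon_1(1+z_c)\le1$, and $C\Lambda^k\sigma\le1$. Then $\delta_j\le C\Lambda^k\sigma$, and for $0\le z\le z_f$,*

$$
\|\psi_j(z)-\hat\psi_j(z)\|\le C\Lambda^k[\sigma+\theta(z)]\,e^{-\epsilon_1z}\,\delta_j\|\psi_{j0}(z_c)\| . \tag{4}
$$

*Just after the collision, at $z=z_c(1+\sqrt\sigma)$,*

$$
\|\psi_j-(1-\delta_j)\psi_{j0}\|\le C\Lambda^k\sqrt\sigma\,\delta_j\|\psi_{j0}\| . \tag{5}
$$

*For arbitrary nonzero $f_j\in H^2$ with $t^2f_j\in L^2$, the same statements hold with $\Lambda$ replaced by $\Lambda+\epsilon_3$.*

Both errors are measured relative to the collision-induced change itself. For profiles obeying Eq. (3), the relative error in Eq. (4) tends to zero with $\sigma$ outside $I$, even if $\epsilon_3$, $L$, and $z_f$ are as large as $\exp(\sigma^{-1/(2k)})$.

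We now prove the theorem. We write $X\preceq Y$ when $X\le C\Lambda^kY$, with constants depending only on the profiles. Extracting a factor $e^{-\epsilon_1z}$ from every field removes the linear loss and replaces $\epsilon_3$ by $\gamma(z)=\epsilon_3e^{-2\epsilon_1z}$. In the new variables we denote $\psi_{j0}$ by $p_j$ and $\hat\psi_j$ by $h_j$. We also set

$$
w=1+z,\qquad \mu=[1+\epsilon_3\min(z,1)]^{-1/2},\qquad \kappa=\epsilon_3\mu_c^2/d,
$$

where the subscript $c$ means evaluation at $z_c$. The function $z\mu^2$ is increasing, and

$$
\int_0^z\mu\,dz'\le2z\mu,\qquad \epsilon_3\mu_c^2\le\frac{w_c}{z_c},\qquad \kappa\le\sigma=\frac{w_c}{L}. \tag{6}
$$

*Single-pulse bounds.* In its own frame, each pulse satisfies

$$
\partial_zp=i\partial_t^2p-\gamma|p|^2p. \tag{7}
$$

Let $J=t+2iz\partial_t$. Let $K^2$ be the sum of the squared norms of $p$, $\partial_tp$, and $Jp$. Let $H^2$ be $K^2$ plus the sum of $\|D_1D_2p\|^2$ over $D_1,D_2\in\{\partial_t,iJ\}$. Since $J=2iz\,e^{it^2/4z}\partial_te^{-it^2/4z}$, the inequality $\|q\|_\infty^2\le\|q\|\|\partial_tq\|$ gives

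$$
w\|q\|_\infty^2\le\|q\|(\|\partial_tq\|+\|Jq\|). \tag{8}
$$

The identity $t=J-2iz\partial_t$ gives

$$
\|t^l\partial_t^mp\|\le Cw^lH\qquad(l+m\le2). \tag{9}
$$

The following lemma is proved in Appendix A.

**Lemma 1.** *(a) Solutions of Eq. (7) satisfy, for $z\ge z_0\ge0$,*

$$
K(z)\le K(z_0),\qquad H(z)\le H(z_0)+C\epsilon_3K(z_0)^3\ln(1+z).
$$

*(b) If $p(0)=f$ obeys Eq. (3), then $H\preceq\mu\preceq\|p\|$ for $z\le z_f$. For $z\le1$, in addition,*

$$
\|(1+t^2)(p-g)\|\preceq z\mu,\qquad g=f\Big(1+2|f|^2\int_0^z\gamma\,dz'\Big)^{-1/2}. \tag{10}
$$

It follows that $\kappa\preceq\delta_j\preceq\kappa\le\sigma$, which is the first assertion of the theorem. Applying part (a) after the jump, we find that $h_j$ satisfies

$$
K\preceq\mu_c,\qquad H\preceq\mu_c(1+\epsilon_3\mu_c^2z/w)\qquad(z_c\le z\le z_f). \tag{11}
$$

In particular, $H\preceq\mu_c$ throughout $I$.

*Stability.* The cubic terms in Eq. (2) form the real gradient of

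$$
\tfrac14\left(|\psi_1|^4+|\psi_2|^4+4|\psi_1|^2|\psi_2|^2\right)=\frac1{8\pi}\int_0^{2\pi}|\psi_1+e^{i\alpha}\psi_2|^4\,d\alpha .
$$

This function is convex, so its gradient is monotone. The linear terms preserve the norm. Hence, if a pair $\Psi$ solves the equations up to a residual $R$, then

$$
\frac{d}{dz}\|\psi-\Psi\|\le\|R\|. \tag{12}
$$

Applied to translates of $\psi$, this also bounds $\|\partial_t\psi\|$, so the standard local solution [16] is global.

*Trial function.* We take $\Psi_j=h_j$ outside $I$. Inside $I$ we take

$$
\Psi_j=(1-G_j)h_j,\qquad G_j=\pm\frac{2\gamma}{d}\int_{\Omega_j}|h_{j'}|^2dt'. \tag{13}
$$

For $z<z_c$ we use the upper sign, $\Omega_1=(t,\infty)$, and $\Omega_2=(-\infty,t)$. For $z\ge z_c$ we use the lower sign and interchange the two half-lines. Note that $|G_j|\preceq\kappa$, so $|G_j|\le1$ under the hypotheses.

To estimate overlaps on $I$, split the $t$ axis at the midpoint between the centers. By Eq. (9), on the half not containing $t_j$ the norms of $h_j$ and $\partial_th_j$ are $\preceq\mu_c\theta$. On the other half, $G_j$ involves only the tail of $h_{j'}$. Using Eq. (8) for the remaining factors, we obtain

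$$
\|G_jh_j\|\preceq\kappa\mu_c\theta,\qquad 
\|h_jh_{j'}\partial_th_{j'}\|+\|h_{j'}^2\partial_th_j\|\preceq\mu_c^3\theta/w_c. \tag{14}
$$

The jumps of $\Psi$ at the ends of $I$ therefore have norm $\preceq\kappa\mu_c\sigma$. The jump at $z_c$ is exactly

$$
[\delta_j-G_j(z_c^-)]\,[(1-\delta_j)(1-\delta_{j'})^2-1]\,p_j(z_c), \tag{15}
$$

and its norm is $\preceq\kappa^2\mu_c\le\kappa\mu_c\sigma$.

*Residual inside $I$.* We treat pulse 1. The argument for pulse 2 is the same in its moving frame. The energy balance for $h_2$ gives

$$
\partial_zG_1=2\gamma|h_2|^2+\frac{4\gamma}{d}\,\mathrm{Im}(\bar h_2\partial_th_2)+O\big((\epsilon_1+\gamma\|h_2\|_\infty^2)|G_1|\big).
$$

The residual is

$$
\begin{aligned}
R_1={}&-h_1\partial_zG_1+ih_1\partial_t^2G_1+2i\,\partial_tG_1\partial_th_1\\
&+\gamma[(1-G_1)^3-(1-G_1)]|h_1|^2h_1+2\gamma(1-G_1)(1-G_2)^2|h_2|^2h_1 .
\end{aligned}
$$

The terms $2\gamma|h_2|^2h_1$ cancel, leaving

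$$
|R_1|\le\frac{C\gamma}{d}\big(|h_1h_2\partial_th_2|+|h_2^2\partial_th_1|\big)+C\Big(\epsilon_1+\gamma\max_j\|h_j\|_\infty^2\Big)\sum_j|G_jh_j| .
$$

By Eqs. (6) and (8), the coefficient of the sum is $\preceq1/z_c$. Equation (14) then gives $\|R\|\preceq\kappa\mu_c\theta/z_c$. Since $1/\sigma\le L$,

$$
\int_I\|R\|\,dz\preceq\kappa\mu_c\,\sigma\ln\Big(1+\frac1{2\sigma}\Big)\preceq\kappa\mu_c\sigma .
$$

*Residual outside $I$.* Here $R_j=2\gamma|h_{j'}|^2h_j$. We again split at the midpoint, bounding two factors by their maxima and the third by its tail norm.

For $z\le z_c/2$, the tails lie at least $L/4$ from the centers. Equation (10) for $z\le1$ and Eq. (9) for $z\ge1$ give

$$
\|R\|\preceq\epsilon_3e^{-L/(4B)}+\epsilon_3z\mu^3/L^2 .
$$

By Eq. (6), the integral over this interval is

$$
\preceq\kappa\mu_c\big(\mu_c^{-3}Le^{-L/(4B)}+1/d\big)\preceq\kappa\mu_c\sigma .
$$

The last step uses $\mu_c^{-3}\le e^{3\Lambda/2}$ and $L\ge1/\sigma\ge C\Lambda$.

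For $z\ge3z_c/2$, the tails lie at least $dz/6$ from the centers. Equations (8), (9), and (11) give

$$
\|R\|\preceq\frac{\kappa\mu_c}{d}\Big(\frac{w}{z^2}+\frac{\epsilon_3\mu_c^2}{z}\Big).
$$

The integral of the bracket is at most $1/z_c+(1+\epsilon_3\mu_c^2)\ln(z_f/z_c)$, which is $\preceq w_c/z_c=\sigma d$. This is immediate for $z_c\ge1$. For $z_c<1$, it follows from $z_c\ln(1/z_c)\le1$ and, with $\eta=\epsilon_3z_c$, from

$$
z_c\epsilon_3\mu_c^2\ln\frac1{z_c}=\frac{\eta}{1+\eta}\Big(\ln\epsilon_3+\ln\frac1\eta\Big)\le\Lambda+1 .
$$

*Conclusion of the proof.* Summing the residuals and jumps in Eq. (12) gives $\|\psi-\Psi\|\preceq\kappa\mu_c\sigma$. Together with Eq. (14) and $\kappa\mu_c\preceq\delta_j\|p_j(z_c)\|$, this proves Eq. (4).

On $I$, the function $(1-\delta_j)p_j$ solves Eq. (7) with a residual of norm $\preceq\delta_j\mu_c/z_c$. It agrees with $h_j$ at $z_c$. The single-pulse case of Eq. (12), combined with Eq. (4), therefore gives Eq. (5).

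Finally, consider the general profiles in the last sentence of the theorem. With $\Lambda+\epsilon_3$ in place of $\Lambda$, we have $1\preceq\mu\le1$. Lemma 1(a) with $z_0=0$ gives $H\preceq\mu$, and the proof of $\mu\preceq\|p\|$ is unchanged. Equations (3) and (10) were otherwise used only for $z\le z_c/2$. There Eq. (9) now gives $\|R\|\preceq\epsilon_3w/L^2$, whose integral is $\preceq\epsilon_3\sigma/d$, as required. ∎

### C. Saturation at strong loss

Take $\epsilon_1=0$ and $z_c\le1$. Since $\|g\|\ge\mu/C$, Eq. (10) shows that $\|p\|^2=\|g\|^2[1+O(\Lambda^kz_c)]$ at $z_c$. Put $\nu=2\epsilon_3A^2L/d$. For $f_2=Ae^{-t^2/(2W^2)}$, integration of $|g|^2$ gives

$$
\delta_1=-\frac{\sqrt\pi\,W}{L}\,\mathrm{Li}_{1/2}(-\nu)\,[1+O(\Lambda^kz_c)], \tag{16}
$$

where $\mathrm{Li}$ is the polylogarithm. For $f_2=A\,\mathrm{sech}(t/W)$, it gives

$$
\delta_1=\frac{2W}{L}\sqrt{\frac{\nu}{1+\nu}}\;\mathrm{arsinh}\sqrt\nu\;[1+O(\Lambda^kz_c)]. \tag{17}
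$$

For $\nu\ll1$, the leading terms reduce to $2\sqrt\pi\epsilon_3A^2W/d$ and $4\epsilon_3A^2W/d$, in agreement with Refs. [3, 4]. For $\nu\gg1$, they become $(2W/L)\sqrt{\ln\nu}$ and $(W/L)\ln\nu$. At strong loss the shift is thus set mainly by the ratio of width to separation, and it depends only logarithmically on power and velocity.

Equation (17) also shows that some restriction on $\ln\epsilon_3$ is necessary. Its derivation uses only Lemma 1. Fix $L$, let $\epsilon_3\to\infty$, and choose $d$ so that $z_c=(\ln\epsilon_3)^{-2k}$, with $z_f=2z_c$. Then $\delta_1\sim(W/L)\ln\epsilon_3\to\infty$, whereas a fractional amplitude reduction cannot exceed one.

## III. COLLISIONS IN DIFFUSION-ADVECTION SYSTEMS

### A. Evolution model

We use coordinates $(x,y)\in\mathbb R\times\mathbb R^{n-1}$, with the $x$ axis along the advection velocity, and put $v=|v_d|$. The model is

$$
\begin{aligned}
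\partial_tu_1&=\Delta u_1-\epsilon_1u_1-\epsilon_2(u_1+2u_2)u_1,\\
\partial_tu_2+v\,\partial_xu_2&=\Delta u_2-\epsilon_1u_2-\epsilon_2(u_2+2u_1)u_2 .
\end{aligned}\tag{18}
$$

The initial concentrations are $f_1(x,y)$ and $f_2(x+L,y)$, and the collision time is $t_c=L/v$. We allow two classes of data.

* **Class 1.** The $f_j$ are arbitrary nonnegative, bounded, integrable functions that vanish for $|x|>a$. This includes square pulses. We set $t_0=0$.
* **Class 2.** The pulses are Gaussians, $f_j=A_j\exp[-(x^2+|y-y_j|^2)/(2W^2)]$. We set $t_0=W^2/2$ and $a=W[2\ln(e+\epsilon_2W^2\max_jA_j)]^{1/2}$.

By the maximum principle, the solution is nonnegative, bounded, and global.

### B. Calculation of the amplitude shift and its error

Let $u_{j0}$ be the solution in the absence of the other pulse, and define

$$
m_j(y)=\int u_{j0}(x,y,t_c)\,dx,\qquad 
\delta_j(y)=\frac{2\epsilon_2m_{j'}(y)}{v},\qquad 
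S=\frac{2\epsilon_2}{v}\|m_1\|_2\|m_2\|_2 .
$$

Let $\hat u_j$ be the single-pulse solution that is multiplied by $1-\delta_j(y)$ at $t_c$. This is the jump predicted for weak loss in Refs. [3, 8]. For $n=1$, the $m_j$ are numbers and $S$ is exactly the mass removed from each pulse by the jump. For $n>1$, $S$ bounds that mass, with equality when $m_1$ and $m_2$ are proportional.

In this section we put

$$
\ell=a+\sqrt{t_c},\qquad \sigma=\frac{\ell}{L}=\frac aL+\frac1{\sqrt{Lv}},\qquad \theta(t)=\frac{\sigma}{\sigma+|t/t_c-1|}.
$$

**Theorem 2.** *There are constants $\sigma_0>0$ and $C$, depending only on $n$, with the following property. For data in either class, any $\epsilon_2>0$, $0\le\epsilon_1t_c\le1$, and $\sigma\le\sigma_0$,*

$$
0\le\delta_j(y)\le\frac{4a}{L}+\frac{8\sqrt6}{\sqrt{Lv}}, \tag{19}
$$

*and for all $t\ge0$,*

$$
\|u_j(t)-\hat u_j(t)\|_1\le C[\sigma+\theta(t)]\,e^{-\epsilon_1t}S . \tag{20}
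$$

*Just after the collision, at $t=t_c(1+\sqrt\sigma)$,*

$$
\Big|\int(u_{j0}-u_j)\,dx\,dy-\frac{2\epsilon_2}{v}\int m_1m_2\,dy\Big|\le C\sqrt\sigma\,S. \tag{21}
$$

The product $av$ may be arbitrarily small. The velocity is restricted only through the Péclet number $Lv$ of the initial separation and through $\epsilon_1t_c\le1$.

To prove the theorem, we extract $e^{-\epsilon_1t}$ from every concentration, which replaces $\epsilon_2$ by $\gamma=\epsilon_2e^{-\epsilon_1t}$. In the new variables we denote $u_{j0}$ by $p_j$ and $\hat u_j$ by $h_j$. In the frame of pulse $j$, define

$$
\rho_j=\int p_j\,dx,\qquad P_j=e^{3t_c\Delta}p_j(t_c/4),\qquad \bar\rho_j=\int P_j\,dx .
$$

Let $s=t+t_0$ and $r=a+\sqrt{3s}$. The following lemma is proved in Appendix B.

**Lemma 2.** *In the frame of either pulse, with the index omitted, the following hold.*

*(a) $\gamma p\le\min\{1/t,\,6/(|x|-a)_+^2\}$, and hence $\gamma\rho\le2a/t+4\sqrt{6/t}$.*

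*(b) $|2s\,\partial_xp+xp|\le rp$. Consequently, for $|x|\ge r+\sqrt s$,*

$$
p\le2\rho\,s^{-1/2}e^{-(|x|-r)^2/(4s)} .
$$

*(c) For $0<t\le t_c$, $\;p(t)\le C(\ell^2/s)^{1+n/2}e^{a^2/s}p(t_c)$ pointwise.*

*(d) On $I=[t_c/2,3t_c/2]$, $\;h+\sqrt{t_c}\,|\nabla h|\le CP$. Also, $\|\bar\rho\|_2\le4\|\rho(t_c)\|_2$ and $\int|x|P\,dx\le C\ell\bar\rho$.*

Part (a) gives Eq. (19). For small $\sigma_0$ we then have $0\le h_j\le p_j$ by comparison.

*Stability.* Let $U$ be a nonnegative pair with residual $R$, and put $\phi=u-U$. The intra-substance terms dissipate $\|\phi_j\|_1$. The inter-substance terms contribute

$$
-2\gamma\int(\mathrm{sgn}\,\phi_1+\mathrm{sgn}\,\phi_2)(u_2\phi_1+U_1\phi_2)\le0
$$

to the derivative of $\sum_j\|\phi_j\|_1$. Therefore

$$
\frac{d}{dt}\sum_j\|\phi_j\|_1\le\sum_j\|R_j\|_1 . \tag{22}
$$

*Trial function.* We take $U_j=h_j$ outside $I$ and $U_j=(1-G_j)h_j$ inside $I$, where

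$$
G_j=\pm\frac{2\gamma}{v}\int_{\Omega_j}h_{j'}(x',y,t)\,dx' .
$$

The signs and half-lines are those of Eq. (13), with $x$ in place of $t$ and $t_c$ in place of $z_c$. Lemma 2(a) gives $|G_j|\le C\sigma\le1$, so $U_j\ge0$.

Let each $P_j$ move with its pulse, and set $\bar G_j=(\epsilon_2/v)\int_{\Omega_j}P_{j'}\,dx'$. In the comoving coordinates $\xi$ and $\xi'$, the integral of $\bar G_jP_j$ involves only pairs with $|\xi-\xi'|>v|t-t_c|$. The first-moment bound in Lemma 2(d), Markov's inequality, and integration over $t$ then give

$$
\|\bar G_jP_j\|_1\le C\theta S,\qquad 
\int_I\|\bar G_jP_j\|_1dt\le C\sigma t_cS,\qquad 
\epsilon_2\int_I\|P_1P_2\|_1dt\le CS. \tag{23}
$$

The jumps at the ends of $I$ thus have norm at most $C\sigma S$. The jump at $t_c$ is given by Eq. (15) with the square removed. It is bounded by $\delta_j(\delta_1+\delta_2)p_j$, so its norm is also at most $C\sigma S$.

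*Residual inside $I$.* Integration of the equation for $h_2$, together with $\gamma h_2\le2/t_c$, gives

$$
(\partial_t-\Delta)G_1=2\gamma h_2+O(|G_1|/t_c).
$$

The residual is

$$
R_1=-h_1(\partial_t-\Delta)G_1+2\nabla G_1\cdot\nabla h_1-\gamma G_1(1-G_1)h_1^2+2\gamma(1-G_1)(1-G_2)h_1h_2 .
$$

The leading interaction cancels again. We have $|\partial_xG_1|=2\gamma h_2/v$, $|\nabla_yG_1|\le C\bar G_1/\sqrt{t_c}$, and $1/(v\sqrt{t_c})\le\sigma$. Hence

$$
|R_1|\le C\big(\bar G_1P_1/t_c+\epsilon_2\sigma P_1P_2\big).
$$

The corresponding bound holds for $R_2$. By Eq. (23), $\int_I\|R_j\|_1dt\le C\sigma S$.

*Residual outside $I$.* Here $0\le R_j\le2\epsilon_2p_1p_2$. Let $D=v|t-t_c|$ and $\tau=t/t_c$. For $\tau\le1/2$ we have $D\ge L/2$ and $s\le\ell^2$. For $\tau\ge3/2$ we have $D\ge L\tau/3$ and $s\le\ell^2\tau$. In both cases $r+\sqrt s\le D/4$ if $\sigma\le1/48$. Splitting at the midpoint and using Lemma 2(b), we obtain

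$$
\|p_1p_2\|_1\le4\|\rho_1(t)\|_2\|\rho_2(t)\|_2\,s^{-1/2}e^{-D^2/(64s)} .
$$

For $\tau\le1/2$, Lemma 2(c) and $2a^2\le L^2/512$ yield

$$
\|R_j\|_1\le CvS\,(\ell^2/s)^{n+2}s^{-1/2}e^{-L^2/(512s)}\le C\sigma S/t_c .
$$

For $\tau\ge3/2$, we use the fact that $\|\rho_j(t)\|_2$ is nonincreasing and obtain

$$
\|R_j\|_1\le CvS\sqrt s/D^2\le C\sigma S\,\tau^{-3/2}/t_c .
$$

Both time integrals are at most $C\sigma S$.

*Conclusion of the proof.* Equation (22) gives $\|u_j-U_j\|_1\le C\sigma S$. With the first bound in Eq. (23), this proves Eq. (20).

For $t\ge t_c$, the nonnegative difference $p_j-h_j$ diffuses with loss rate $\gamma(p_j+h_j)\le2/t$. Its mass therefore lies between $(t_c/t)^2$ and $1$ times its value at $t_c$. Evaluating at $t=t_c(1+\sqrt\sigma)$, restoring the linear loss, and using Eq. (20) gives Eq. (21). ∎

### C. Saturation at strong loss

Both terms in Eq. (19) are needed. Take $n=1$ and $\epsilon_1=0$, and let pulse 2 be a square pulse of height $A$ and width $2a$. Put $\nu=\epsilon_2AL/v$. Comparison with the uniform solution gives

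$$
\frac{e^{t\Delta}f_2}{1+\epsilon_2At}\le p_2\le\frac{A}{1+\epsilon_2At}.
$$

Using Lemma 2(a) for $|x|>a$, we find

$$
0\le\delta_1-\frac{4a}{L}\,\frac{\nu}{1+\nu}\le\frac{8\sqrt6}{\sqrt{Lv}}. \tag{24}
$$

For $a\gg\sqrt{t_c}$, the shift therefore saturates at $4a/L$ to leading order, and the coefficient 4 in Eq. (19) is optimal.

For the second term, let $M(t)$ be the mass of $p_2$. The bound $p_2\le M(0)/\sqrt{4\pi t}$ implies

$$
M(t)\ge M(0)\exp\big[-\epsilon_2M(0)\sqrt{t/\pi}\big].
$$

Suppose that $\epsilon_2M(0)\ge\sqrt{\pi/t_c}$. Comparison with the multiple of $f_2$ for which equality holds gives

$$
\delta_1\ge\frac{2\sqrt\pi}{e\sqrt{Lv}}. \tag{25}
$$

For narrow pulses at strong loss, the shift thus scales as $v^{-1/2}$ at fixed $L$, in place of the weak-loss scaling $v^{-1}$.

## IV. CONCLUSIONS

We proved that the soliton-like collision law holds far beyond the weakly nonlinear regime in which it was found. To leading order, a collision multiplies each pulse by a real factor determined by the energy or column mass of the other pulse. In waveguides, the error bound grows only as a power of the logarithm of the loss coefficient. In diffusion-advection systems with compactly supported pulses, it is uniform in the loss coefficient. Intra-pulse loss also caps the shift, as described by Eqs. (16), (17), (19), (24), and (25).

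The linear loss must remain moderate up to the collision, and the constants $C$ and $k$ have not been optimized. The waveguide theorem is one-dimensional and does not cover discontinuous optical pulses. In the diffusion theorem for $n>1$, the error is measured against $S$, which can greatly exceed the removed mass in a grazing collision.

## APPENDIX A: SINGLE-PULSE ESTIMATES IN THE WAVEGUIDE

Let $N(p)=|p|^2p$. Its real derivative $N'(p)q=2|p|^2q+p^2\bar q$ satisfies

$$
\mathrm{Re}[\bar q\,N'(p)q]\ge|p|^2|q|^2. \tag{A1}
$$

The second derivative is linear in $p$, and $|N''(p)(q_1,q_2)|\le6|p||q_1||q_2|$.

*Proof of Lemma 1(a).* The operators $D\in\{\partial_t,iJ\}$ commute with $\partial_z-i\partial_t^2$. Phase covariance of $N$ gives

$$
DN(p)=N'(p)Dp,\qquad D_1D_2N(p)=N'(p)D_1D_2p+N''(p)(D_1p,D_2p).
$$

By Eq. (A1), $K$ is nonincreasing. At second order, Young's inequality absorbs the factor $|p|$ in $N''$ into the dissipation (A1). With Eq. (8), this gives

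$$
\frac{dH^2}{dz}\le C\gamma\sum\|D_1p\,D_2p\|^2\le C\epsilon_3K^3H/w .
$$

Integration proves part (a).

*Proof of Lemma 1(b).* First let $z\le1$. The function $g$ solves $\partial_zg=-\gamma N(g)$. Since $\epsilon_1\le1$, Eq. (3) implies

$$
|g|\le C\min(\mu,e^{-|t|/B}),\qquad |\partial_t^mg|\le C(1+|t|)^{8B}|g|\quad(m\le4).
$$

Because $\ln(1/\mu)\le\Lambda$, the $L^2$ and $L^\infty$ norms of $(1+t^2)\partial_t^mg$ are all $\preceq\mu$.

The difference $\varphi=p-g$ vanishes initially and satisfies

$$
\partial_z\varphi=i\varphi_{tt}-\gamma[N(p)-N(g)]+ig_{tt}.
$$

Monotonicity of $N$ and Eq. (6) give $\|\varphi\|\preceq z\mu$.

For $m=1,2$, write $\partial_t^m[N(p)-N(g)]=N'(p)\partial_t^m\varphi+r_m$, where

$$
\begin{aligned}
r_1&=[N'(p)-N'(g)]g_t,\\
r_2&=[N'(p)-N'(g)]g_{tt}+N''(p)(\varphi_t,\varphi_t+2g_t)+N''(\varphi)(g_t,g_t).
\end{aligned}
$$

Then $|r_m|\preceq|p|X_m+\mu^2|\varphi|$, with $X_1=\mu|\varphi|$ and $X_2=\mu|\varphi|+\mu|\varphi_t|+|\varphi_t|^2$. We absorb the factor $|p|$ as before. For $Y_m=\|\partial_t^m\varphi\|$, this gives

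$$
\frac{dY_m^2}{dz}\preceq\gamma\|X_m\|^2+(\gamma\mu^2\|\varphi\|+\mu)Y_m .
$$

Since $\gamma\mu^2\le1/z$, for $m=1$ the right-hand side is $\preceq z\mu^2+\mu Y_1$. After integration, the running maximum $\bar Y$ of $Y_1$ obeys $\bar Y^2\preceq z^2\mu^2+z\mu\bar Y$. Hence $Y_1\preceq z\mu$.

For $m=2$, the only new type of term is

$$
\gamma\|\varphi_t\|_4^4\le\gamma Y_1^3Y_2\preceq\mu Y_2 .
$$

The same argument therefore gives $Y_2\preceq z\mu$.

Pointwise monotonicity of $N$ and integration by parts also give

$$
\frac{d}{dz}\|t^2\varphi\|\le4\|t\varphi_t\|+\|t^2g_{tt}\|,\qquad 
\|t\varphi_t\|^2\le\|t^2\varphi\|\,Y_2+\|\varphi\|^2 .
$$

Gronwall's inequality on $[0,1]$, with an absolute constant in the exponent, yields $\|t^2\varphi\|+\|t\varphi_t\|\preceq z\mu$. This proves Eq. (10) and $H\preceq\mu$ for $z\le1$. Part (a) with $z_0=1$ extends the bound on $H$ up to $z_f$, because $\epsilon_3\mu(1)^2\le1$.

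For the lower bound, the energy balance and Eq. (8) give

$$
\frac{d}{dz}\frac1{\|p\|}=\frac{\gamma\|p\|_4^4}{\|p\|^3}\le\frac{C\gamma K}{w}\preceq\frac{\epsilon_3\mu}{w}.
$$

The integral of the last expression over $[0,z]$ is at most $[2+\ln(1+z)]/\mu(z)$. Thus $1/\|p\|\preceq1/\mu$. ∎

## APPENDIX B: SINGLE-PULSE ESTIMATES IN THE DIFFUSION MODEL

Throughout this appendix, $\partial_tp=\Delta p-\gamma p^2$.

*Proof of Lemma 2(a).* The function $V=\gamma p$ satisfies $\partial_tV\le\Delta V-V^2$. Both $1/t$ and, for $|x|>a$, the function $6/(|x|-a)^2$ solve the corresponding equation. The second barrier dominates the initial data in Class 1 trivially. In Class 2, for $|x|>a$,

$$
\epsilon_2f\le W^{-2}e^{-(|x|-a)^2/(2W^2)}\le(|x|-a)^{-2}.
$$

Comparison gives the pointwise bound, and integration over $x$ gives the bound on $\gamma\rho$.

*Proof of Lemma 2(b).* Set $Z=2s\,\partial_xp+(x-r)p$. Direct differentiation gives

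$$
(\partial_t-\Delta+2\gamma p)Z=p\Big[(x-r)\gamma p-\frac{\sqrt3}{2\sqrt s}\Big].
$$

The bracket is negative for $x\le r$. For $x>r$, put $\xi=x-a$. Part (a) gives

$$
(x-r)\gamma p\le\frac{6(\xi-\sqrt{3s})}{\xi^2}\le\frac{\sqrt3}{2\sqrt s},
$$

so the bracket is nonpositive everywhere.

The initial value of $Z$ is $(x-a)f\le0$ in Class 1, where the heat-kernel bound $|\partial_xp|=O(t^{-1/2})$ removes the first term. It is $-rf\le0$ in Class 2. Since $Z$ grows at most linearly in space, the maximum principle gives $Z\le0$. Reflection in $x$ completes the gradient inequality.

It follows that $p\,e^{(x-r)^2/(4s)}$ is nonincreasing in $x$. For $x\ge r+\sqrt s$ and $x'\in[r,r+\sqrt s]$, we therefore have

$$
p(x,y,t)\le e^{1/4}\,p(x',y,t)\,e^{-(x-r)^2/(4s)} .
$$

Averaging over $x'$ proves the tail bound. Negative $x$ is treated by reflection.

*Proof of Lemma 2(c).* From $0\le\gamma p\le1/t$ we obtain, for $0<t'<t$,

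$$
(t'/t)\,e^{(t-t')\Delta}p(t')\le p(t)\le e^{(t-t')\Delta}p(t'). \tag{B1}
$$

The explicit heat kernel gives, for $q\ge0$ and $0<\alpha\le\beta$,

$$
e^{\alpha\Delta}q\le(\beta/\alpha)^{n/2}e^{\beta\Delta}q,\qquad |\nabla e^{\alpha\Delta}q|\le C\alpha^{-1/2}e^{2\alpha\Delta}q. \tag{B2}
$$

Starting from $t'=t/2$, these inequalities yield $p(t)\le(2t_c/t)^{1+n/2}p(t_c)$. This proves the claim for $t\ge t_0$, where $t\ge s/2$.

The case $t<t_0$ occurs only in Class 2. There $p\le A/(1+A\int_0^t\gamma)$, so $p(t_c)\ge e^{t_c\Delta}f/(1+\epsilon_2At_c)$. Since $e^{t\Delta}f$ is an explicit Gaussian,

$$
p(t)\le e^{t\Delta}f\le(\ell^2/s)^{n/2}(1+\epsilon_2At_c)\,p(t_c).
$$

Now $s<W^2$, so $\epsilon_2A\le s^{-1}e^{a^2/s}$. The claim follows.

*Proof of Lemma 2(d).* Equations (B1) and (B2) give $h\le p\le CP$ on $I$. They also give $\|\bar\rho\|_2\le4\|\rho(t_c)\|_2$, because the heat flow contracts the $L^2$ norm. Part (b) gives $\int|x|p\,dx\le C\ell\rho$ at $t_c/4$. Applying $e^{3t_c\Delta}$ then gives the first-moment bound for $P$.

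For the gradient, apply Duhamel's formula from $t_c/4$, using $\gamma p^2\le4p/t_c$ and Eqs. (B1) and (B2). This gives

$$
|\nabla p(t)|\le Ct_c^{-1/2}e^{2t_c\Delta}p(t_c/4)\qquad(t_c/2\le t\le t_c). \tag{B3}
$$

Integrating Eq. (B3) over $x$ for the other pulse and using part (a), we find $|\nabla\delta_j|\le C\sigma/\sqrt{t_c}$. Hence $\nabla h$ also satisfies Eq. (B3) just after the jump.

For $t>t_c$, each component of $\nabla h$ is annihilated by $\partial_t-\Delta+2\gamma h$. Therefore, on the rest of $I$,

$$
|\nabla h(t)|\le e^{(t-t_c)\Delta}|\nabla h(t_c)|\le CP/\sqrt{t_c}.\qquad∎
$$
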